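\documentclass[10pt,fleqn]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\CMSO}{\mathrm{CMSO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\CGSO}{\mathrm{CGSO}}
\newcommand{\WMSO}{\mathrm{WMSO}}
\newcommand{\suc}{\mathrm{suc}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PSet}{\mathcal{P}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tp}[1]{\langle#1\rangle}
\newcommand{\wk}{\trianglerighteq}
\newcommand{\st}{\vartriangleright}
\DeclareMathOperator{\fix}{fix}

\begin{document}
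\title{Muchnik's Theorem without Determinisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Theorem of Muchnik for $\MSO$, $\CMSO$, $\GSO$, $\CGSO$, and $\WMSO$ from
elementary facts about ordinals and fixed points. The determinisation of $\omega$-automata
is replaced by a short lemma on finite sets of ordinals, and no games are used.
We also give a direct proof that automata and fixed-point logics agree on enriched trees.
\end{abstract}

\section{Introduction}

The Muchnik iteration arranges copies of a structure~$\fA$ into a tree~$\fA^*$.
Muchnik's theorem translates monadic second-order statements about~$\fA^*$ into
statements about~$\fA$. Already for a structure with two elements it yields Rabin's
tree theorem~\cite{Rabin}. Our aim is a simple proof of the following form of it
(Theorem~\ref{Thm: Muchnik}).
\begin{quote}\itshape
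Let $L$ be $\MSO$, $\CMSO$, $\GSO$, $\CGSO$, or $\WMSO$. From an $L$-sentence~$\varphi$
one can compute an $L$-sentence~$\varphi^*$ such that $\fA^* \models \varphi$ if, and
only if, $\fA \models \varphi^*$, for every structure~$\fA$.
\end{quote}

The case of $\MSO$ was announced in~\cite{Semenov} and proved by
Walukiewicz~\cite{Walukiewicz}. The counting and guarded cases are due to Blumensath and
Kreutzer~\cite{BK}. Blumensath~\cite{Blumensath}, extending work of Carreiro~\cite{Carreiro},
derived all five cases from a general equivalence between automata and fixed-point logics
on enriched trees. These proofs rest on the positional determinacy of parity games and on
McNaughton's determinisation theorem~\cite{McNaughton}. The latter enters at the critical
step, closure under projection, where one run has to verify all traces of an alternating
automaton. Determinisation constructions play the same role in the proofs of Rabin's theorem
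in \cite{EJ,Klarlund,MS}.

The main simplification in this article is that determinisation can be left out.
An accepting run can be ranked by ordinals, boundedly many at each vertex. A tree automaton
may guess how these ordinals compare with a few pointers that sweep downwards through them,
and a parity condition certifies the guess. This is Lemma~\ref{Lem: pointers}.
It gives projection in one step, with no intermediate automaton model.

Secondly, we describe acceptance by a single nested fixed point. Complementation is then
De Morgan's law, and the passage from~$\fA^*$ to~$\fA$ is an inverse image. The same
description gives the equivalence of automata and fixed-point formulae
(Theorem~\ref{Thm: equivalence}, under the conventions of Remark~\ref{Rem: conventions})
without acceptance games or guarded normal forms. The proof of Muchnik's theorem does not
depend on that equivalence. We do not reprove the characterisations of logics with restricted
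set quantifiers given in~\cite{Blumensath}; the iteration theorem for $\WMSO$ is obtained
directly.

Much of what we use is known. Transition formulae come from~\cite{Walukiewicz}.
Proposition~\ref{Prop: witness} is the core of the determinacy argument of Emerson and
Jutla~\cite{EJ}, and the calculations with fixed points follow the style of Arnold and
Niwi\'nski~\cite{AN}. The ordinal ranks are a form of signatures or progress
measures \cite{SE,Klarlund}. We have not seen Lemma~\ref{Lem: pointers} elsewhere, but it has
close relatives. Kupferman and Vardi~\cite{KV} complement word automata by combining ranks with
the breakpoints of Miyano and Hayashi~\cite{MH}. Taking the first item of a list that changes as
the priority is familiar from Piterman's determinisation~\cite{Piterman}. Resets are also used
in cyclic proofs~\cite{LW}. For $\WMSO$ we adapt the method of Doner, Thatcher, and
Wright \cite{Doner,TW}, together with the definability of continuous fixed points used
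in \cite{Carreiro,Blumensath}.

Sections \ref{Sect: trees}~and~\ref{Sect: logics} introduce trees and logics.
Section~\ref{Sect: fix} treats nested fixed points, and Section~\ref{Sect: automata} applies
them to automata. The new argument is in Section~\ref{Sect: projection}.
Section~\ref{Sect: MSO} translates second-order formulae into automata, and
Section~\ref{Sect: Muchnik} concludes the proof of Muchnik's theorem.

\section{Enriched Trees}
\label{Sect: trees}

Alphabets and signatures are finite, and relations have positive arity. Trees are rooted,
every vertex has finite depth, and there is no bound on the number of children.

\begin{Def}
(a) A \emph{$\Sigma$-labelled enriched tree}~$t$ consists of a tree~$T$, a labelling
$t : T \to \Sigma$ and, for each vertex~$v$, a \emph{successor structure} $\suc(v)$
whose universe is the (possibly empty) set of children of~$v$.

(b) If all successor structures have the relational signature~$\Gamma$, we call~$t$ a
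\emph{$\Gamma$-tree.} We then view~$t$ as a structure with universe~$T$, the child
relation~$E$, a predicate for each letter and, for $R \in \Gamma$, the union of the
relations $R^{\suc(v)}$.
\end{Def}

Up to the end of Section~\ref{Sect: automata} the nature of the successor structures is
irrelevant. In particular, they may be given by a polynomial functor, as
in~\cite{Blumensath}.

\section{Logics}
\label{Sect: logics}

We begin with the five logics of the main theorem.

\begin{Def}
The logic $\MSO$ quantifies over elements and sets, and $\WMSO$ over elements and finite sets.
A tuple is \emph{guarded} if it is constant or if all its entries occur in one tuple of some
relation of the structure. The logic $\GSO$ extends $\MSO$ by quantifiers over relations
consisting of guarded tuples. The logics $\CMSO$ and $\CGSO$ add to $\MSO$ and $\GSO$ the
statements `$X$~is finite and $|X| \equiv k \pmod m$', for second-order variables~$X$.
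\end{Def}

Transitions of automata and modal operators will be taken from a logic of the following kind.

\begin{Def}
A \emph{transition logic}~$L$ provides, for every finite set~$Q$, a set $L[Q]$ of formulae.
These are evaluated in a successor structure together with subsets $(P_q)_{q \in Q}$ of its
universe, and they are monotone in these subsets. For $U_+,U_- \subseteq Q$, it also provides
a subset $L[Q,U_+,U_-] \subseteq L[Q] = L[Q,\emptyset,\emptyset]$. We require the following.
\begin{itemize}
\item Each $L[Q,U_+,U_-]$ is closed under finite, possibly empty, conjunctions and disjunctions.
\item Renaming each~$P_q$ to~$P_{f(q)}$, for $f : Q \to Q'$, maps $L[Q,U_+,U_-]$ into
  $L[Q',U'_+,U'_-]$ whenever $f^{-1}[U'_+] \subseteq U_+$ and $f^{-1}[U'_-] \subseteq U_-$.
\end{itemize}
\end{Def}

The \emph{polarities} $U_+,U_-$ record restrictions such as continuity and its dual.
They, and the next definition, play no role in Muchnik's theorem.
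We regard $\MSO$, $\CMSO$, $\GSO$, and $\CGSO$ as transition logics by letting
$L[Q,U_+,U_-]$ consist of all formulae whose free variables are set variables~$P_q$ occurring
positively.

\begin{Def}
(a) The formulae of $\mu L$ are built from letters~$a$, negated letters~$\neg a$, and
variables~$x$ by finite conjunctions and disjunctions, least and greatest fixed points
$\mu x.\psi$ and $\nu x.\psi$, and modal operators
\[
  {\bigcirc}\chi(\vartheta_1,\dots,\vartheta_n)\,, \qquad \chi \in L[\{1,\dots,n\},U_+,U_-]\,.
\]
Here each position~$j$ whose \emph{argument}~$\vartheta_j$ has a free variable must lie in
$U_+ \cup U_-$. A formula~$\psi$ denotes a set $\sem\psi$ of vertices in the usual way.
The modal formula holds at~$v$ if $\chi$~holds in $\suc(v)$ when $P_j$~is the set of children
in $\sem{\vartheta_j}$. A closed formula defines the language of trees at whose root it holds.

(b) A formula is \emph{pure} if its variables can be given signs $+$~and~$-$ such that
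\begin{itemize}
\item an argument with a free variable of sign~$s$ stands at a position in~$U_s$, and
\item in a subformula $\mu x.\psi$ or $\nu x.\psi$, all free variables have the sign of~$x$.
\end{itemize}
It is \emph{alternation-free} if this holds with sign~$+$ for the $\mu$-variables and
sign~$-$ for the $\nu$-variables.
\end{Def}

\begin{Rem}\label{Rem: conventions}
These definitions depart from the wording of~\cite{Blumensath} in three points.
We use monotone transition formulae and negation normal form throughout. In a pure formula,
either operator may bind a variable of either sign. In an unrestricted formula, a variable may
occur under both polarities. The first convention is needed because runs only certify positive
information. The other two admit the formulae that arise when automata are translated and
simultaneous fixed points are eliminated.
\end{Rem}

\section{Nested Fixed Points}
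\label{Sect: fix}

We take for granted the Theorem of Knaster and Tarski and the approximation of fixed points by
ordinal stages. A bounded sequence of natural numbers satisfies the \emph{parity condition}
if the least number occurring infinitely often is even.

\begin{Def}
Let $I = \{i_1 < \dots < i_m\} \subseteq \omega$ and let $F : \PSet(V)^I \to \PSet(V)$ be
monotone.

(a) We set $\fix F := \sigma_{i_1}Y_{i_1}\cdots\sigma_{i_m}Y_{i_m}.F(\bar Y)$, where
$\sigma_i$~is~$\nu$ for even~$i$ and $\mu$ for odd~$i$. Note that $W := \fix F$ satisfies
$W = F(W,\dots,W)$.

(b) A \emph{witness} for~$F$ is a directed graph on a set $Z \subseteq V$, with edges labelled
by~$I$, such that the labels along every infinite path satisfy the parity condition and
\[
  z \in F\bigl((\{ z' \mid \text{there is an $i$-edge from $z$ to $z'$} \})_{i \in I}\bigr)\,,
  \quad\text{for all } z \in Z\,.
\]
\end{Def}

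\begin{Lem}\label{Lem: fix}
\textup{(a)} The complement of\/ $\fix F$ is\/ $\fix F'$, where $F'$~has the index set $I+1$ and
\[
  F'((Y_{i+1})_{i \in I}) := V \setminus F((V \setminus Y_{i+1})_{i \in I})\,.
\]

\textup{(b)} Let $h : V \to \hat V$, and let $\hat F$~be a monotone operator on~$\hat V$ with
$F(h^{-1}[\bar Y]) = h^{-1}[\hat F(\bar Y)]$, for all~$\bar Y$.
Then $\fix F = h^{-1}[\fix\hat F]$.
\end{Lem}
\begin{proof}
Both parts follow by induction on~$|I|$. Complementation exchanges least and greatest fixed
points. The map $h^{-1}$ preserves all unions and intersections, and hence the stages of a
fixed point.
\end{proof}

\begin{Prop}\label{Prop: witness}
$\fix F$ is the largest set carrying a witness for~$F$.
\end{Prop}
\begin{proof}
We use induction on~$|I|$, the case $I = \emptyset$ being trivial. Let $k := \min I$,
$G(Y) := \fix F(Y,{-})$, and $W := \fix F = \sigma_kY.G(Y)$.

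Suppose that $k$~is even. Deleting the $k$-edges from a witness on~$Z$ leaves a witness for
$F(Z,{-})$. Hence $Z \subseteq G(Z)$, and so $Z \subseteq W$. Conversely, $W = G(W)$ carries a
witness for $F(W,{-})$. Adding all pairs in $W \times W$ as $k$-edges gives a witness for~$F$.

Suppose that $k$~is odd and that some $Z \nsubseteq W$ carries a witness. No path has
infinitely many $k$-edges, so there is some $z \in Z \setminus W$ such that every $k$-edge
reachable from~$z$ ends in~$W$. The part reachable from~$z$, without its $k$-edges, is a witness
for $F(W,{-})$. Hence $z \in G(W) = W$, a contradiction.

Conversely, $W$~is the union of the stages $W_\alpha := G(W_{<\alpha})$, where
$W_{<\alpha} := \bigcup_{\beta<\alpha} W_\beta$. On each~$W_\alpha$ choose a witness for
$F(W_{<\alpha},{-})$. For $z \in W$, let $\alpha(z)$ be the first stage containing~$z$.
Give~$z$ its outgoing edges from the witness on $W_{\alpha(z)}$, and $k$-edges to all elements
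of $W_{<\alpha(z)}$. Then $\alpha$~never increases along an edge, and it decreases along
$k$-edges. So every infinite path eventually stays in one of the chosen witnesses.
\end{proof}

\section{Automata}
\label{Sect: automata}

Fix a transition logic~$L$.

\begin{Def}
(a) An \emph{$L$-automaton} $\cA = \tp{Q,\Sigma,\delta,q_0,\Omega}$ has a finite set~$Q$ of
states, an initial state~$q_0$, priorities $\Omega : Q \to \omega$, and transition formulae
$\delta(q,a) \in L[Q]$. Its \emph{components} are the strongly connected components of the graph
with an edge from~$q$ to~$p$ whenever $P_p$~occurs in some $\delta(q,a)$. For each~$q$, the
component of~$q$ must have a partition $C_+ + C_-$ with $\delta(q,a) \in L[Q,C_+,C_-]$, for
all~$a$.

(b) $\cA$~is \emph{pure} if, for each component~$C$, the transition formulae of its states lie
all in $L[Q,C,\emptyset]$ or all in $L[Q,\emptyset,C]$. It is \emph{weak} if $\Omega$~never
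decreases along an edge, the first alternative holds for components of odd priority, and the
second one for those of even priority.

(c) A \emph{run} on~$t$ is a graph on a subset of $T \times Q$ whose edges have the form
$\tp{v,q} \to \tp{w,p}$ with $w$~a child of~$v$. At each of its vertices $\tp{v,q}$ we require
\[
  \suc(v) \models \delta(q,t(v))\,,
  \quad\text{where } P_p := \{ w \mid \tp{v,q} \to \tp{w,p} \}\,,
\]
and the priorities along every infinite path must satisfy the parity condition.
We say that $\cA$~\emph{accepts~$t$ from~$q$} if some run contains $\tp{\text{root},q}$.
It \emph{recognises} the language of trees accepted from~$q_0$.

(d) For sets $Y_i \subseteq T \times Q$, indexed by the priorities, $F_\cA(\bar Y)$ is the set of
all $\tp{v,q}$ with
\[
  \suc(v) \models \delta(q,t(v))\,,
  \quad\text{where } P_p := \{ w \text{ a child of } v \mid \tp{w,p} \in Y_{\Omega(p)} \}\,.
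\]
\end{Def}

A run becomes a witness for~$F_\cA$ if we label each edge by the priority of its target.
A witness becomes a run if we delete the edges that $F_\cA$~ignores. So
Proposition~\ref{Prop: witness} gives the following.

\begin{Cor}\label{Cor: runs}
$\fix F_\cA$ is the largest set carrying a run of~$\cA$.
\end{Cor}

Nothing else from this section is needed for Muchnik's theorem. The rest of it proves the
general equivalence.

\begin{Thm}[Blumensath~\cite{Blumensath}]\label{Thm: equivalence}
A language of enriched trees is $\mu L$-definable if, and only if, it is recognised by an
$L$-automaton. Pure formulae correspond to pure automata, and alternation-free formulae to weak
automata. The translations are effective if the operations of~$L$ are.
\end{Thm}

Each direction rests on one textbook identity~\cite[Chapter~1]{AN}. Let $f,g$ be monotone maps
between complete lattices and $\sigma \in \{\mu,\nu\}$. \emph{Beki\'c's rule} says that the first
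component of $\sigma\tp{x,y}.\tp{f(x,y),g(x,y)}$ is $\sigma x.f(x,\sigma y.g(x,y))$, and
symmetrically for the second. The \emph{rolling rule} says that
$f(\sigma y.g(f(y))) = \sigma x.f(g(x))$.

\begin{Prop}
Every $L$-automaton has an equivalent $\mu L$-formula, which is pure if the automaton is pure,
and alternation-free if it is weak.
\end{Prop}
\begin{proof}
We define the sets $W_q := \{ v \mid \tp{v,q} \in \fix F_\cA \}$ by closed formulae~$\varphi_q$,
one component~$C$ at a time. Suppose this is done for the set~$D$ of states outside~$C$ that are
reachable from~$C$. Let $F_C$~be the operator on $T \times C$ with the coordinates
\[
  \bigvee_{a \in \Sigma} \bigl[a \land {\bigcirc}\delta(q,a)\bigl((\vartheta_p)_{p \in Q}\bigr)\bigr]\,,
  \qquad q \in C\,.
\]
Here $\vartheta_p$~is a variable for the $p$-th coordinate of $Y_{\Omega(p)}$ if $p \in C$, it
is~$\varphi_p$ if $p \in D$, and it is false otherwise. Every run restricts to a witness
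for~$F_C$. Conversely, a witness for~$F_C$ extends to a run by attaching the $D$-part of a run on
$\fix F_\cA$, since no path returns from there. Hence the coordinates of $\fix F_C$ are the
sets~$W_q$.

Beki\'c's rule, applied from the inside out, turns these coordinates into closed formulae. It only
substitutes formulae for variables and binds variables by their original kind of operator.
So the new arguments with free variables stand at positions in~$C$, and the result belongs
to~$\mu L$. If $\cA$~is pure, we give all new variables the sign that the purity condition
provides for~$C$. If $\cA$~is weak, $C$~has a single priority. Then the new variables are all
$\mu$-variables of sign~$+$ or all $\nu$-variables of sign~$-$.
\end{proof}

\begin{Prop}
Every closed $\mu L$-formula~$\varphi$ has an equivalent $L$-automaton, which is pure if
$\varphi$~is pure, and weak if $\varphi$~is alternation-free.
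\end{Prop}
\begin{proof}
We assume that no variable is bound twice, and we distinguish different occurrences of a
subformula. Choose distinct numbers~$k_x$ that increase from outer to inner binders and are even
exactly for the $\nu$-variables. Let $I$~consist of these and one larger number~$d$.
An \emph{extended letter}~$e$ is a letter together with one bit per variable.
A tree and a valuation of the variables give each vertex~$v$ an extended letter~$e_v$.

For a subformula~$\psi$, let $Q_\psi$~be the set of arguments of modal operators in~$\psi$.
For $\chi \in L[Q_\psi \times I]$ and $Y_i \subseteq T \times Q_\psi$, write
$v \models \chi(\bar Y)$ if $\chi$~holds in $\suc(v)$ when $P_{q,i}$ is the set of children~$w$
with $\tp{w,q} \in Y_i$. By induction on~$\psi$, we construct formulae $\iota(e)$ and
$\delta(q,e)$, for $q \in Q_\psi$, such that under every valuation
\[
  \sem\psi = \{ v \mid v \models \iota(e_v)(W,\dots,W) \}\,, \tag{$*$}
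\]
where $W := \fix F$ and $F(\bar Y) := \{ \tp{v,q} \mid v \models \delta(q,e_v)(\bar Y) \}$.
These formulae will depend only on the bits of the free variables of~$\psi$, and monotonically so.
They will use only the priority~$d$ and the priorities of variables bound in~$\psi$.

For $a$, $\neg a$, and~$x$, let $\iota(e)$ be the truth value given by~$e$. For conjunctions and
disjunctions, put the transitions together and combine the formulae~$\iota$. For
${\bigcirc}\chi(\vartheta_1,\dots,\vartheta_n)$, put the transitions together, let
$\delta(\vartheta_j,e)$ be the formula $\iota(e)$ of~$\vartheta_j$, and take
$\chi(P_{\vartheta_1,d},\dots,P_{\vartheta_n,d})$ as the new~$\iota(e)$. The old coordinates
of~$W$ do not change, and $W = F(W,\dots,W)$ shows that the new ones are the sets
$\sem{\vartheta_j}$.

Now consider $\sigma x.\psi$. Let $e^0,e^1$ be~$e$ with the bit of~$x$ set to $0$~or~$1$.
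Let $\iota'(e)$ be $\iota(e^0)$ if $\sigma = \mu$ and $\iota(e^1)$ if $\sigma = \nu$, with each
$P_{q,i}$ renamed to $P_{q,k_x}$. Keep $\delta(q,{-})$ if it does not depend on the bit of~$x$,
and otherwise replace it by
\[
  \delta'(q,e) := \delta(q,e^0) \lor \bigl[\delta(q,e^1) \land \iota'(e)\bigr]\,.
\]
Let $W(X)$ be the old fixed point when $x$~has the value~$X$, and put
$H(Y) := \{ v \mid v \models \iota'(e_v)(Y,\dots,Y) \}$. The new operator is the old one with
$x$~interpreted as $H(Y_{k_x})$. As $k_x$~is below all priorities used before, the new fixed
point is $W' = \sigma Y.W(H(Y))$. The rolling rule gives
\[
  H(W') = \sigma X.H(W(X))\,.
\]
If $\sigma = \mu$, then by~$(*)$ the sets $H(W(X))$ and $\sem\psi_{x:=X}$ agree outside~$X$, so
one is included in~$X$ exactly when the other is. If $\sigma = \nu$, they agree inside~$X$, so
one includes~$X$ exactly when the other does. In both cases $H(W') = \sem{\sigma x.\psi}$,
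which is~$(*)$.

The automaton for~$\varphi$ has the states $\tp{q,i} \in Q_\varphi \times I$, with priority~$i$
and transitions $\delta(q,{-})$, and an initial state with transitions~$\iota$. It is correct
by~$(*)$, Corollary~\ref{Cor: runs}, and Lemma~\ref{Lem: fix}\,(b) applied to the map
forgetting~$i$.

It remains to determine its type. If $P_{\vartheta',i}$ occurs in $\delta(\vartheta,{-})$, then
\begin{enumerate}
\item[(1)] either $i = d$ and $\vartheta'$~is a proper subformula of~$\vartheta$, or $i = k_x$
  and $\vartheta'$~is in the scope of~$x$;
\item[(2)] every closed subformula containing~$\vartheta$ properly contains~$\vartheta'$ and,
  if $i = k_x$, contains the binder of~$x$.
\end{enumerate}
The second point holds because transitions belonging to a closed subformula are never changed
later. Components without a cycle impose no condition, so let $C$~be one with a cycle.
By~(2), the arguments appearing in~$C$ are not closed, and they have the same least closed
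superformula~$\xi$. In particular, each stands at a position in $U_+$~or~$U_-$ of its modal
operator, and we partition~$C$ accordingly. Every transition formula is a positive boolean
combination of renamed modal operators of~$\varphi$, so it belongs to $L[Q,C_+,C_-]$.

Let $B$~be the set of variables bound on the paths from~$\xi$ down to these arguments.
The formula~$\xi$ starts with a binder, and every further subformula on such a path has a free
variable bound higher up on it. If $\varphi$~is pure, it follows that all variables in~$B$ have
the same sign. So we can take $C_+ = C$ or $C_- = C$, and the automaton is pure.

If $\varphi$~is alternation-free, the numbers $k_x$ with $x \in B$ also have the same parity, odd
for the sign~$+$ and even for~$-$. By (1)~and~(2), the least priority on each cycle in~$C$ is one
of them. Hence the runs do not change if all states of~$C$ receive one priority of this parity.
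Choosing these priorities to increase along the order of the components gives a weak automaton.
\end{proof}

\section{Projection}
\label{Sect: projection}

In this section and the next, $L$~is one of $\MSO$, $\CMSO$, $\GSO$, and $\CGSO$.

\begin{Def}
Let $K$~be a language of $(\Sigma \times \Delta)$-labelled $(\Gamma + \{R\})$-trees.
Take the trees in~$K$ for which, in each successor structure, all tuples of~$R$ are guarded with
respect to~$\Gamma$. Forgetting $R$~and the $\Delta$-components of their labels gives the
\emph{projection} of~$K$. The symbol~$R$ may be absent, and for $\MSO$ and $\CMSO$ it always is.
\end{Def}

An automaton for the projection would like to guess a run of the given automaton together with
ordinal ranks. The next lemma provides a finite substitute for the ordinals.

\begin{Lem}\label{Lem: pointers}
Given $n < \omega$, one can compute a finite set~$S$ and binary relations
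${\st_\pi} \subseteq {\wk_\pi}$ on~$S$, for $0 \leq \pi \leq 2n$, with the following properties.

\textup{(a)} If $x^0 \wk_{\pi_1} x^1 \wk_{\pi_2} x^2 \wk_{\pi_3} \cdots$ and $(\pi_m)_m$
satisfies the parity condition, then $x^{m-1} \st_{\pi_m} x^m$ holds for only finitely many~$m$.

\textup{(b)} Let $T$~be a tree with a set $M(v)$ of at most~$n$ ordinals at each vertex.
There are maps $s_v : M(v) \to S$ and a map $\pi : T \to \{0,\dots,2n\}$, satisfying the parity
condition on every infinite branch, such that
\[
  \alpha \geq \beta \ \Rightarrow\ s_v(\alpha) \wk_{\pi(w)} s_w(\beta)
  \qquad\text{and}\qquad
  \alpha > \beta \ \Rightarrow\ s_v(\alpha) \st_{\pi(w)} s_w(\beta)\,,
\]
whenever $w$~is a child of~$v$, $\alpha \in M(v)$, and $\beta \in M(w)$.
\end{Lem}
\begin{proof}
Let $S := \{-1,0,1\}^{\{0,\dots,n\}}$. An element of~$S$ will record how an ordinal compares with
$n+1$ pointers. Call $y \in S$ \emph{$j$-free} if $y_i \neq 0$ for all $i < j$.
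For $\pi \in \{2j,2j+1\}$, let $x \wk_\pi y$ mean that
\begin{enumerate}
\item[(i)] $x_i \geq y_i$, for all $i < j$;
\item[(ii)] if $\pi = 2j+1$ and $y$~is $j$-free, then $x_j \leq 0$ implies $y_j \leq 0$;
\item[(iii)] if $\pi = 2j$ and $y$~is $j$-free, then $x_j = 1$ and $y_j \leq 0$.
\end{enumerate}
Let $x \st_\pi y$ mean that, in addition, there is no $i < j$ with $x_i = y_i = 0$.

(a) Suppose that infinitely many steps are strict, and let $2j$ be the least priority occurring
infinitely often. From some point on, all priorities are at least~$2j$. By~(i), each coordinate
$i < j$ then becomes constant, and the strict steps show that the constant is not~$0$.
So eventually all~$x^m$ are $j$-free. After a further step of priority~$2j$, coordinate~$j$ is at
most~$0$, by~(iii). It remains so during steps of larger priority, by (i)~and~(ii). This
contradicts~(iii) at the next step of priority~$2j$.

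(b) We define ordinals $\gamma_0(v),\dots,\gamma_n(v)$, the \emph{pointers} at~$v$. At the root
they are~$0$, and so is~$\pi$. For a child~$w$ of~$v$, we go through $j = 0,\dots,n$ and put
\[
  M_j := M(w) \setminus \{\gamma_0(w),\dots,\gamma_{j-1}(w)\}\,.
\]
If $M_j$~has an element $\leq \gamma_j(v)$, let $\gamma_j(w)$ be the largest such element.
Otherwise pointer~$j$ is \emph{reset} to $\gamma_j(w) := \max M_j$, where $\max\emptyset := 0$.
Each round removes an element as long as there is one. Hence $M_n = \emptyset$ and pointer~$n$
is reset. Let $j$~be the first pointer that is reset or decreases. Put $\pi(w) := 2j$ if it is
reset, and $\pi(w) := 2j+1$ otherwise.

If $2j+1$ were the least priority recurring on a branch, pointer~$j$ would eventually never be
reset, but it would decrease infinitely often. This is impossible for ordinals. So $\pi$~satisfies
the parity condition.

Let the $i$-th coordinate of $s_v(\alpha)$ be $-1$, $0$, or~$1$ according to whether $\alpha$~is
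less than, equal to, or greater than $\gamma_i(v)$. Let $\alpha \geq \beta$ be as in the statement,
$x := s_v(\alpha)$, $y := s_w(\beta)$, and $\pi(w) \in \{2j,2j+1\}$. The pointers $i < j$ have the
same values at $v$~and~$w$. This gives~(i) and, if $\alpha > \beta$, also the condition for
strictness. Now let $y$~be $j$-free, that is, $\beta \in M_j$. If $\pi(w) = 2j+1$ and
$\alpha \leq \gamma_j(v)$, then $\beta$~was a candidate for $\gamma_j(w)$, so
$\beta \leq \gamma_j(w)$. This is~(ii). If $\pi(w) = 2j$, the reset means that
$\gamma_j(v) < \beta \leq \alpha$ and $\beta \leq \max M_j = \gamma_j(w)$. This is~(iii).
\end{proof}

\begin{Thm}\label{Thm: projection}
The languages recognised by $L$-automata are effectively closed under projection.
\end{Thm}
\begin{proof}
Let $\cA = \tp{Q,\Sigma \times \Delta,\delta,q_0,\Omega}$, and let $O$~be its set of odd
priorities. Apply Lemma~\ref{Lem: pointers} with $n := |Q|\cdot|O|$. The states of the new
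automaton~$\cB$ are the triples $b = \tp{Z,f,\pi}$ with $Z \subseteq Q$, $f : Z \times O \to S$,
and $\pi \leq 2n$. The priority of~$b$ is~$\pi$. For a second state $b' = \tp{Z',f',\pi'}$, write
$\tp{b,q} \leadsto \tp{b',p}$ if $q \in Z$, $p \in Z'$ and, for all $k \in O$,
\[
  k < \Omega(p) \ \Rightarrow\ f(q,k) \wk_{\pi'} f'(p,k)\,, \qquad
  k = \Omega(p) \ \Rightarrow\ f(q,k) \st_{\pi'} f'(p,k)\,.
\]
The transition formula for~$b$ and $a \in \Sigma$ states that there are a letter $c \in \Delta$,
a guarded relation~$R$, and a partition of the universe into possibly empty sets
$X_{b'} \subseteq P_{b'}$ such that, for each $q \in Z$,
\[
  \delta(q,\tp{a,c}) \text{ holds with }
  P_p := \bigcup \{ X_{b'} \mid \tp{b,q} \leadsto \tp{b',p} \}\,.
\]
We claim that $t$~lies in the projection if, and only if, $\cB$~accepts~$t$ from some state with
$q_0 \in Z$. It then suffices to add an initial state whose transition formulae are the
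disjunctions of those of these states.

$(\Leftarrow)$ Follow a run of~$\cB$ downwards from such a state at the root. Having reached
$\tp{v,b_v}$, choose $c$, $R$, and $(X_{b'})_{b'}$ as in the transition formula, and put
$b_w := b'$ for $w \in X_{b'}$. This defines an expansion of~$t$ and one state
$b_v = \tp{Z_v,f_v,\pi_v}$ at each vertex. The~$\pi_v$ satisfy the parity condition on every
infinite branch. On the pairs $\tp{v,q}$ with $q \in Z_v$, draw an edge $\tp{v,q} \to \tp{w,p}$
if $w$~is a child of~$v$ and $\tp{b_v,q} \leadsto \tp{b_w,p}$. This graph satisfies the
transition formulae of~$\cA$. Suppose that the least priority recurring on some path were an odd
number~$k$. Along a tail of the path, the values $f_v(q,k)$ would then contradict
Lemma~\ref{Lem: pointers}\,(a). So the graph is a run, and $\cA$~accepts the expansion.

$(\Rightarrow)$ Fix a run of~$\cA$ on a suitable expansion of~$t$ that contains
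$\tp{\text{root},q_0}$, and let $Z_v$~be its set of states at~$v$. For $k \in O$, write
$z \succ_k z'$ if the run has a non-empty path from~$z$ to~$z'$ on which all priorities after~$z$
are at least~$k$ and the last one equals~$k$. By the parity condition, there is no infinite
$\succ_k$-descending chain. So we can define ordinals
$r_k(z) := \sup \{ r_k(z') + 1 \mid z \succ_k z' \}$. For every edge $\tp{v,q} \to \tp{w,p}$,
\[
  k < \Omega(p) \ \Rightarrow\ r_k(v,q) \geq r_k(w,p)\,, \qquad
  k = \Omega(p) \ \Rightarrow\ r_k(v,q) > r_k(w,p)\,.
\]
Apply Lemma~\ref{Lem: pointers}\,(b) to $M(v) := \{ r_k(v,q) \mid q \in Z_v,\ k \in O \}$, and put
$b_v := \tp{Z_v,f_v,\pi(v)}$ with $f_v(q,k) := s_v(r_k(v,q))$. Then every edge
$\tp{v,q} \to \tp{w,p}$ satisfies $\tp{b_v,q} \leadsto \tp{b_w,p}$. As $\delta$~is monotone, the
pairs $\tp{v,b_v}$ with the edges of the tree form a run of~$\cB$.
\end{proof}

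\section{Monadic Second-Order Logic}
\label{Sect: MSO}

We first simplify the syntax of formulae over $\Gamma$-trees.

\emph{Relation variables.} A guarded $n$-tuple is of exactly one of two kinds. Either it is a
non-constant tuple of siblings that is guarded in their successor structure. Or it has some
vertex~$w$ at a non-empty set~$J$ of positions and the parent of~$w$ at all others. Tuples of the
second kind are determined by $J$~and~$w$. A guarded relation can therefore be coded by one set
for each~$J$ and one relation made up of guarded relations of the successor structures.
Its size is the sum of the sizes of these pieces. So we may assume that relation variables range
only over unions of guarded relations of the successor structures. When such a variable is free,
we treat it as a symbol of~$\Gamma$. This creates no new guarded tuples.

\emph{Set variables.} We replace elements by singletons, and we record the values of free set
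variables in the labels. Treating the letter predicates like such variables, we are left with the
atomic formulae
\[
  X \subseteq Y\,, \qquad EXY\,, \qquad RX_1\dots X_n\,,
\]
and the counting statements. The second and third say that the relation holds for some choice of
elements from the given sets. Being a singleton is definable from~$\subseteq$.

\begin{Lem}\label{Lem: atomic}
For each atomic formula, some $L$-automaton recognises its language or the complement.
\end{Lem}
\begin{proof}
We use a state~$q_X$ whose transition formula is true if the label indicates membership in~$X$,
and false otherwise. A state~$q$ of priority~$1$ with
$\delta(q,a) := \theta_a \lor \exists y\,P_qy$ searches for a vertex satisfying~$\theta_a$.
For $X \nsubseteq Y$, let $\theta_a$~be true if $a$~indicates $X \setminus Y$, and false otherwise.
For $EXY$, let it be $\exists y\,P_{q_Y}y$ if $a$~indicates~$X$, and false otherwise.
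For $R\bar X$, let it be $\exists\bar y\,[R\bar y \land \bigwedge_i P_{q_{X_i}}y_i]$.

For counting modulo~$m$, let $n_v$~be the contribution of the vertex~$v$. For a set this is
$0$~or~$1$, and for a relation it is the number of its tuples in $\suc(v)$. A state~$z$ of
priority~$0$ demands that $n_v = 0$ and that all children lie in~$P_z$. For $k < m$, a state~$c_k$
of priority~$1$ demands that $n_v$~is finite and that there are disjoint finite sets
$X_i \subseteq P_{c_i}$, with all other children in~$P_z$, such that
$n_v + \sum_{i<m} i\,|X_i| \equiv k \pmod m$. If we follow such choices through a run, the
vertices with a state~$c_i$ form a finitely branching tree without infinite branches. By
K\H{o}nig's Lemma this tree is finite. Hence a tree is accepted from~$c_k$ exactly when
$\sum_v n_v$ is finite and congruent to~$k$.
\end{proof}

\begin{Thm}[\cite{Walukiewicz,Blumensath}]\label{Thm: MSO}
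Let $L$~be $\MSO$, $\CMSO$, $\GSO$, or $\CGSO$. For a language~$K$ of $\Gamma$-trees, the
following are effectively equivalent.
\begin{enumerate}
\item[\textup{(1)}] $K$~is $L$-definable.
\item[\textup{(2)}] $K$~is recognised by an $L$-automaton.
\item[\textup{(3)}] $K$~is $\mu L$-definable.
\end{enumerate}
\end{Thm}
\begin{proof}
(1)~$\Rightarrow$~(2) We use induction on the formula, starting from Lemma~\ref{Lem: atomic}.
For a disjunction, take the disjoint union of two automata and add an initial state with the
disjunction of their initial transitions. For a negation, increase all priorities by~$1$ and
replace each transition formula $\chi(\bar P)$ by $\neg\chi(\neg\bar P)$. This is correct by
Lemma~\ref{Lem: fix}\,(a) and Corollary~\ref{Cor: runs}. Existential quantifiers are handled by
Theorem~\ref{Thm: projection}.

(2)~$\Rightarrow$~(3) is part of Theorem~\ref{Thm: equivalence}.

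(3)~$\Rightarrow$~(1) Relativise modal operators to the set of children, and use
\[
  \mu Y.G(Y) = \bigcap \{ Y \mid G(Y) \subseteq Y \}\,, \qquad
  \nu Y.G(Y) = \bigcup \{ Y \mid Y \subseteq G(Y) \} \tag{$\dagger$}
\]
for the fixed points.
\end{proof}

For these four logics, all automata and all $\mu L$-formulae are pure. Below we need only the
implication (1)~$\Rightarrow$~(2).

\section{The Muchnik Iteration}
\label{Sect: Muchnik}

We can now prove the theorem stated in the introduction.

\begin{Def}
The \emph{Muchnik iteration}~$\fA^*$ of a $\Gamma$-structure~$\fA$ has as its universe the
set~$A^*$ of finite words. Its relations are
\begin{align*}
  E &:= \{ \tp{v,va} \mid v \in A^*,\ a \in A \}\,, \qquad
  \cl := \{ vaa \mid v \in A^*,\ a \in A \}\,, \\
  R^* &:= \{ \tp{va_1,\dots,va_n} \mid v \in A^*,\ \bar a \in R \}\,, \quad\text{for } R \in \Gamma\,.
\end{align*}
\end{Def}

Thus $\fA^*$~is a $(\Gamma + \{\cl\})$-tree over a one-letter alphabet. Identifying $va$ with~$a$,
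we have $\suc(v) = \tp{\fA,\ell(v)}$, where $\ell(v)$ is the singleton containing the last letter
of~$v$, and is empty if $v$~is the root.

\begin{Thm}[Muchnik; \cite{Walukiewicz,BK,Blumensath}]\label{Thm: Muchnik}
Let $L$~be $\MSO$, $\CMSO$, $\GSO$, $\CGSO$, or $\WMSO$. From an $L$-sentence~$\varphi$ one can
compute an $L$-sentence~$\varphi^*$ such that
\[
  \fA^* \models \varphi \quad\Longleftrightarrow\quad \fA \models \varphi^*\,,
  \quad\text{for every $\Gamma$-structure } \fA\,.
\]
\end{Thm}
\begin{proof}[Proof for $L \neq \WMSO$]
Let $\cA$~be an automaton for~$\varphi$, given by Theorem~\ref{Thm: MSO}. Let $\hat A$~be the set
of subsets of~$A$ with at most one element. For $Y_i \subseteq \hat A \times Q$, let
$\hat F(\bar Y)$ be the set of all $\tp{C,q} \in \hat A \times Q$ with
\[
  \tp{\fA,C} \models \delta(q)\,,
  \quad\text{where } P_p := \{ a \mid \tp{\{a\},p} \in Y_{\Omega(p)} \}\,.
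\]
The map $h(v,q) := \tp{\ell(v),q}$ satisfies $F_\cA(h^{-1}[\bar Y]) = h^{-1}[\hat F(\bar Y)]$.
By Corollary~\ref{Cor: runs} and Lemma~\ref{Lem: fix}\,(b),
\[
  \fA^* \models \varphi \quad\Longleftrightarrow\quad \tp{\emptyset,q_0} \in \fix\hat F\,.
\]
A subset of $\hat A \times Q$ amounts to $|Q|$ subsets of~$A$ and $|Q|$ truth values. In this
coding, $\hat F$~is defined in~$\fA$ by $L$-formulae that do not depend on~$\fA$.
By~$(\dagger)$, so is $\fix\hat F$.
\end{proof}

For $\WMSO$, finite runs suffice. We use the syntax of Section~\ref{Sect: MSO}. Given finite sets
$\bar X$ of words, the \emph{label} $\lambda(v)$ is the set of variables whose value contains~$v$.
A \emph{support} of~$\bar X$ is a finite non-empty prefix-closed set $D \subseteq A^*$ including
every~$X_i$.

\begin{Def}
A \emph{finite-run automaton} consists of a finite set~$Q$ of states, a set of accepting states,
and arbitrary $\WMSO$-formulae $\delta(q,\lambda)$ with free variables $(P_p)_{p \in Q}$.
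A \emph{run} on~$D$ is a map $\rho : D \to Q$ such that, for all $v \in D$,
\[
  \tp{\fA,\ell(v)} \models \delta(\rho(v),\lambda(v))\,,
  \quad\text{where } P_p := \{ a \mid va \in D,\ \rho(va) = p \}\,.
\]
It is \emph{accepting} if the state at the root is. The automaton \emph{represents}
$\varphi(\bar X)$ if, for all~$\fA$, all finite~$\bar X$, and every support~$D$ of~$\bar X$,
there is an accepting run on~$D$ exactly when $\fA^* \models \varphi(\bar X)$.
\end{Def}

\begin{Lem}\label{Lem: WMSO}
For every $\WMSO$-formula one can compute a finite-run automaton representing it.
\end{Lem}
\begin{proof}
For an atomic formula, the state at~$v$ stores $\lambda(v)$ and one bit. The bit tells whether a
vertex as sought in Lemma~\ref{Lem: atomic} occurs at or below~$v$. All such vertices lie in~$D$.

For boolean operations we use the subset construction. The new state at~$v$ is the set of all
states that runs on the part of~$D$ below~$v$ can assign to~$v$. A state~$q$ belongs to this set
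if the finitely many children in~$D$ can be given states from their own sets so that
$\delta(q,\lambda(v))$ holds. This is expressible in $\WMSO$. The new automaton has exactly one
run on each support. We can then complement the set of accepting states and form products.

Finally, consider $\exists Y\psi$. Take an automaton for~$\psi$ and put
$\delta^\exists(q,\lambda) := \delta(q,\lambda) \lor \delta(q,\lambda \cup \{Y\})$.
For any support~$D$ of~$\bar X$, the formula $\exists Y\psi$ holds if, and only if,
$\delta^\exists$~has an accepting run on some support $D' \supseteq D$. We have to eliminate the
part $D' \setminus D$, where all labels are empty.

Let $N$~be the set of pairs $\tp{a,q}$ such that $\delta^\exists$~has a run with empty labels on
some finite subtree whose top vertex has last letter~$a$ and state~$q$. The choice of the top
vertex does not matter. For $Z \subseteq A \times Q$, let $G(Z)$ be the set of all $\tp{a,q}$ such
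that $\tp{\fA,\{a\}} \models \delta^\exists(q,\emptyset)$ for some disjoint finite sets~$P_p$ with
$P_p \times \{p\} \subseteq Z$. Then $G(N) \subseteq N$. We claim that $\tp{a,q} \in N$ if, and
only if,
\begin{quote}
there is a finite $U \subseteq A \times Q$ such that $\tp{a,q}$ lies in every $Z \subseteq U$
with $G(Z) \cap U \subseteq Z$.
\end{quote}
If the condition holds, take $Z := N \cap U$. Conversely, given a finite run, let $U$~consist of
the pairs of last letter and state at its vertices. By induction from the leaves, all these pairs
lie in every such~$Z$. This proves the claim, so $N$~is $\WMSO$-definable in~$\fA$, uniformly.

Let $\delta'(q,\lambda)$ state that there are disjoint finite sets $P'_p \supseteq P_p$ that
satisfy $\delta^\exists(q,\lambda)$ and $(P'_p \setminus P_p) \times \{p\} \subseteq N$.
The runs of~$\delta'$ on~$D$ are exactly the restrictions of the runs of~$\delta^\exists$ on
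supports $D' \supseteq D$. Hence $\delta'$~represents $\exists Y\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Muchnik} for $\WMSO$]
Apply Lemma~\ref{Lem: WMSO} to~$\varphi$ and use the support consisting of the root alone.
We can take for~$\varphi^*$ the disjunction of the formulae $\delta(q,\emptyset)$ over all
accepting states~$q$, with $\cl$ and all~$P_p$ replaced by the empty set.
\end{proof}

\begin{Rem}
For the iteration without the predicate~$\cl$, the $\WMSO$ case is due to Kuske~\cite{Kuske}.
His negative result in the presence of~$\cl$ concerns a different iteration, whose universe also
contains the infinite words.
\end{Rem}

{\small\raggedright
}

\end{document}
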